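\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{The largest dc conductance of random superlattices
with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the finite temperature dc conductance $\kappa_N$ of
a Kronig-Penney superlattice with $N$ barriers of two kinds can be made by
correlating the disorder. We prove that a nonincreasing sequence $a_N$ is
eventually a lower bound for $\kappa_N$ in some stationary ergodic
superlattice of positive entropy if and only if $\sum_N a_N/N$ converges.
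The optimal superlattices are made of monomers and dimers, and their entropy
is as close as desired to that of the random dimer model. The power laws of
known resonant models can thus be improved to $(\log N)^{-1-\epsilon}$, but
not to $(\log N)^{-1}$. We also show that the number of long superlattices
with conductance at least $\sigma$ is $N^{\exp[\Theta(1/\sigma)]}$. No weak
disorder approximation is made.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Dunlap, Wu, and Phillips~\cite{DWP} that
correlations in the disorder can weaken localization in one dimension. If
impurities come in pairs, there are energies at which they do not reflect.
Diez, S\'anchez, and Dom\'{\i}nguez-Adame~\cite{DSD} proposed to detect this
effect in the dc conductance of semiconductor superlattices. For the
continuous random dimer model~\cite{SD,SMD} they found numerically a marked
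conductance peak, and a high temperature conductance that decays with the
number $N$ of barriers as a power, with fitted exponents near $-0.85$.
The dimer resonance was later observed in GaAs-AlGaAs
samples~\cite{Bellani}. It is now understood that the localization length
diverges only at the resonances and that the transparent window has a width
of order $N^{-1/2}$~\cite{DWP,Bovier,DBG,JSS}.

Other correlations do better. Merging two resonances of a trimer widens the
window to $N^{-1/4}$~\cite{Giri}. Recently, Zhao and Li~\cite{ZL} obtained
windows $N^{-1/(2r+2)}$, for each fixed $r$, in a tight-binding chain made of
recursively ordered blocks. Their entropy per cell is $2^{-r-2}\log2$, so the
gain is paid for by removing most of the disorder, and the law is still a
power. Long range correlations that suppress backscattering on an interval
have been studied by perturbation theory and numerically~\cite{IK,KT,Vanoni}.
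In the opposite direction, for tight-binding chains, Kotani's
theorem~\cite{Kotani} excludes absolutely continuous spectrum for aperiodic
ergodic potentials with finitely many values, and by a theorem of Bruneau,
Jak\v{s}i\'c, Last, and Pillet~\cite{BJLP} the conductance then tends to zero.
These theorems give no rate. Between a power law and an unspecified decay lies
the question that we answer here: how much conductance can correlations
produce in a superlattice that remains random?

The paper is organized as follows. Section~II defines the model and collects
its elementary properties. In Sec.~III we state our two theorems, prove an
inequality at fixed energy, deduce from it the upper bounds at finite
temperature, and construct dimer superlattices that reach them. Section~IV
discusses the meaning and the limitations of the results.

\section{Model and background}

\subsection{The Kronig-Penney model and its conductance}

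We consider the equation
\begin{equation}\label{schr}
-\psi''(x)+\sum_{n=1}^N\lambda_n\,\delta(x-n)\,\psi(x)=E\,\psi(x),
\end{equation}
where each $\lambda_n$ equals one of two distinct positive numbers $\lambda$
and $\lambda'$. We call $\lambda_1\cdots\lambda_N$ a \emph{word} of length
$N$, and denote its transmission coefficient by $\tau_N$. Let $f$ be the
Fermi-Dirac function at temperature $T>0$ and chemical potential $\mu$, and
let $\cB$ be the union of the allowed bands of the perfect lattice
$\lambda_n\equiv\lambda$. As in Ref.~\onlinecite{DSD}, the dimensionless
conductance is given by the Engquist-Anderson formula~\cite{EA}
\begin{equation}\label{kappa}
\kappa_N=\frac{G_N}{Z-G_N},\qquad
G_N=\int_{\cB}(-f')\,\tau_N\,dE,\qquad Z=\int_{\cB}(-f')\,dE .
\end{equation}
Here $G_N<Z$, since the reflection amplitude is a nonzero analytic function.

A \emph{random superlattice} is a stationary ergodic sequence
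$(\lambda_n)_{n\in\mathbb Z}$, from which samples are cut as in
Eq.~(\ref{schr}). Let $\cF_n$ be the $\sigma$-algebra generated by all
$\lambda_k$ with $k\le n$, and put
\begin{equation}\label{pv}
p_n=\Pr(\lambda_n=\lambda'\mid\cF_{n-1}),\qquad v_n=p_n(1-p_n).
\end{equation}
The entropy per barrier is $h=\Ex H(p_1)$, where
$H(p)=-p\log p-(1-p)\log(1-p)$. Thus $h>0$ means that the next barrier cannot
always be predicted from the preceding ones, and it is equivalent to
$\Ex v_1>0$.

Logarithms are natural. The letters $b$ and $C$ denote small and large
positive constants that may change from line to line. They depend only on
$\lambda$, $\lambda'$, and the resonance chosen below, and also on $T$ and
$\mu$ when a conductance is involved.

\subsection{The continuous random dimer model}

A \emph{dimer word} is a concatenation of monomers $\lambda$ and dimers
$\lambda'\lambda'$. Its concentration $c$ is the fraction of barriers equal to
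$\lambda'$. In the continuous random dimer model (CRDM) these two units are
chosen independently. The entropy of the CRDM is
\begin{equation}\label{hc}
h_c=(1-c/2)\,H\big(c/(2-c)\big),
\end{equation}
which is also the exponential growth rate of the number of all dimer words of
concentration $c$.

Put $q=\sqrt E$. The matrix that carries $(\psi,\psi')$ across a barrier and
the following well is
\begin{equation}\label{cell}
\Phi_\lambda(E)=
\begin{pmatrix}\cos q& q^{-1}\sin q\\-q\sin q&\cos q\end{pmatrix}
\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}.
\end{equation}
It is entire in $E$ and has determinant one. For a word $w$ we write $\Phi_w$
for the ordered product. A \emph{resonance} is an energy $E_r>0$ such that
\begin{equation}\label{res}
\tr\Phi_{\lambda'}(E_r)=0,\qquad |\tr\Phi_\lambda(E_r)|<2 .
\end{equation}
The first condition reads $\tan q_r=-2q_r/\lambda'$ and has infinitely many
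solutions. Given the first, the second reads
$|\lambda-\lambda'|\,|\cos q_r|<\lambda'$, and it always holds when
$\lambda\le2\lambda'$~\cite{DSD}. For $\lambda=1$ and $\lambda'=1.5$, the values
of Ref.~\onlinecite{DSD}, the first resonance is $E_r\approx3.76$. We assume
that a resonance exists and fix one. The upper bounds do not use this
assumption.

\subsection{Properties of the model}

\subsubsection{Reflection amplitudes}

On $(n-1,n)$ write $\psi=A_ne^{iq(x-n)}+B_ne^{-iq(x-n)}$. For real $q\ne0$,
the matrix that takes $(A_1,B_1)$ to $(A_{n+1},B_{n+1})$ has the form
\[
M_n=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
|\alpha|^2-|\beta|^2=1,\qquad \tau_n=|\alpha|^{-2},
\]
with $M_0=I$. It acts on the ratio $z=B/A$ by
$M_n\cdot z=(\bar\beta+\bar\alpha z)/(\alpha+\beta z)$. This map preserves the
closed unit disk and has derivative $(\alpha+\beta z)^{-2}$. Since
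$|\alpha+\beta z|\ge|\alpha|-|\beta|\ge1/(2|\alpha|)$,
\begin{equation}\label{lip}
|M_n\cdot z-M_n\cdot z'|\le\frac4{\tau_n}|z-z'|\qquad(|z|,|z'|\le1).
\end{equation}

Let $r_{n,N}=B_n/A_n$ for the solution with $B_{N+1}=0$, and let $R_n=A_n/B_n$
for the solution with $A_1=0$. These are the reflection amplitudes of the parts
of the sample to the right and to the left of the $n$th well. Matching at the
barriers gives $r_{N+1,N}=R_1=0$ and
\begin{gather}
r_{n,N}=F_{\lambda_n}(e^{2iq}r_{n+1,N}),\qquad
R_{n+1}=e^{2iq}F_{\lambda_n}(R_n),\label{rec}\\
F_\lambda(s)=\rho_\lambda+\frac{(1+\rho_\lambda)^2s}{1-\rho_\lambda s},\qquad
\rho_\lambda=\frac{\lambda}{2iq-\lambda}.\label{F}
\end{gather}
In the variable $Y=(1-s)/(1+s)$, the map $F_\lambda$ is
$Y\mapsto Y+i\lambda/q$. For $\operatorname{Im}q\ge0$, $q\neq0$, it therefore
maps the unit disk into itself. Hence $r_{n,N}$ and $R_n$ are analytic in the
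upper half plane, with $|r_{n,N}|\le1$ and
$|R_n|\le e^{-2\operatorname{Im}q}$.

Now take an infinite sequence of barriers. For $\operatorname{Im}q>0$ the maps
$s\mapsto e^{2iq}F_{\lambda_n}(s)$ send the unit disk into a fixed smaller
disk, so they contract the hyperbolic metric uniformly. Thus
$r_n=\lim_{N\to\infty}r_{n,N}$ exists, is analytic, and is bounded by one. It
has boundary values at almost every real $q$, and these obey the recursion
(\ref{rec}). Equivalently,
\begin{equation}\label{strip}
r_n(q)=M_{n-1}\cdot r_1(q)\qquad\text{for almost every real }q .
\end{equation}

At an imaginary wave number $q=iy$, the amplitude $r_n$ identifies the first
barrier it meets. Indeed, $\rho_\lambda(iy)=-\lambda/(2y+\lambda)$, and
Eqs.~(\ref{rec}) and (\ref{F}) give
\begin{equation}\label{first}
|r_n(iy)-\rho_{\lambda_n}(iy)|\le e^{-2y}.
\end{equation}
The difference $|\rho_\lambda(iy)-\rho_{\lambda'}(iy)|$ decays only as $1/y$.
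We can therefore fix $y\ge1$ such that
\begin{equation}\label{d}
d:=\tfrac12|\rho_\lambda(iy)-\rho_{\lambda'}(iy)|\ge2e^{-2y}.
\end{equation}
Note that $d<1/2$. Let $\nu$ be the Poisson probability measure of the point
$iy$, and put
\[
d\nu=\frac{y\,dq}{\pi(q^2+y^2)},\qquad g_N=\int_{\mathbb R}\tau_N\,d\nu .
\]
Since $\tau_N$ is even in $q$ and $f'$ decays exponentially,
\begin{equation}\label{Gg}
G_N\le Cg_N .
\end{equation}

The next lemma says that barriers added behind an opaque sample can open only
narrow resonances. It is of the same kind as the Bode-Fano limits on impedance
matching~\cite{Fano}.

\begin{lemma}\label{match}
For $0\le n\le N$ and $\epsilon>0$ we have
$g_N\le\nu\{q:\tau_n\ge\epsilon\}+2\epsilon$.
\end{lemma}

\begin{proof}
Put $R=R_{n+1}$ and $r=r_{n+1,N}$. Multiplying the transfer matrices of the two
parts of the sample gives, for real $q\neq0$,
\[
\tau_N=\tau_n\frac{1-|r|^2}{|1-Rr|^2}\le\tau_n\,\chi,\qquad
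\chi=\operatorname{Re}\frac{1+Rr}{1-Rr}.
\]
The function $\chi$ is positive and harmonic in the upper half plane, so
$\int\chi\,d\nu\le\chi(iy)\le(1+e^{-2})/(1-e^{-2})<2$. Use $\tau_N\le1$ where
$\tau_n\ge\epsilon$, and $\tau_N\le\epsilon\chi$ elsewhere.
\end{proof}

\subsubsection{Transfer matrices near a resonance}

By Eq.~(\ref{res}), a real change of basis of determinant one turns
$\Phi_\lambda(E_r)$ into a rotation by an angle $k$ with $\sin k\ne0$. From now
on every $\Phi_w$ is written in this basis, and $\|\cdot\|$ is the Euclidean
operator norm. We also have $\Phi_{\lambda'}(E_r)^2=-I$. A dimer word with $n_1$
monomers and $n_2$ dimers therefore acts at $E_r$ as the rotation by
$\varphi_w=n_1k+n_2\pi$. For real $E$ near $E_r$, the change from this basis to
plane waves is bounded and has a bounded inverse, so every word satisfies
\begin{equation}\label{taunorm}
\tau_w(E)\ge b\,\|\Phi_w(E)\|^{-2}.
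\end{equation}

\begin{lemma}\label{short}
There is a constant $K$ such that every dimer word $w$ of length $\ell$ obeys
\begin{equation}\label{growth}
\|\Phi_w(E)\|\le e^{K\ell|E-E_r|}\qquad(E\in\mathbb C,\ |E-E_r|\le1).
\end{equation}
If $|\sin\varphi_w|\ge1/2$, then for real $E$ with $|E-E_r|\le b/\ell$ we have
$\|\Phi_w\|\le2$ and $\tr\Phi_w=2\cos\theta(E)$, where $\theta$ is smooth,
$|2\cos\theta|\le1.8$, and $b\ell\le|\theta'|\le C\ell$.
\end{lemma}

\begin{proof}
The matrices of the monomer and of the dimer have norm at most $1+K|E-E_r|$.
This gives Eq.~(\ref{growth}). By Cauchy's estimates,
$\|\partial_E\Phi_w\|\le C\ell$ and $\|\partial_E^2\Phi_w\|\le C\ell^2$ for
$|E-E_r|\le1/(2\ell)$.

Let $J$ be the rotation by $\pi/2$. Variation of constants gives
$\Phi_w^{-1}\partial_E\Phi_w=-JS$. Here $S$ is symmetric, and $\xi^TS\xi$ is the
integral of $\psi^2$ over the word, for the solution with initial vector $\xi$.
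At $E_r$ the vector at the beginning of each monomer or dimer has norm $|\xi|$,
so each of them contributes at least $b|\xi|^2$. Hence $\tr S\ge b\ell$. Using
$\Phi_w(E_r)=I\cos\varphi_w+J\sin\varphi_w$ and $\tr(JS)=0$, we find
\[
\partial_E\tr\Phi_w(E_r)=\sin\varphi_w\,\tr S .
\]
At $E_r$ we thus have $|\tr\Phi_w|\le\sqrt3$ and
$|\partial_E\tr\Phi_w|\ge b\ell$. By the derivative bounds,
$|\tr\Phi_w|\le1.8$ and $b\ell\le|\partial_E\tr\Phi_w|\le C\ell$ on an interval
of radius $b/\ell$, after decreasing $b$. The claims follow.
\end{proof}

\begin{lemma}\label{stable}
Let $U\in SL(2,\mathbb R)$ satisfy $|\tr U|\le1.8$, and let
$A\ge3(\|U\|+1)$. Then $\|U^m\|\le A$ for all $m\in\mathbb Z$. For any
$2\times2$ matrices $V_1,\dots,V_m$,
\[
\|V_m\cdots V_1-U^m\|\le A\,(e^{A\Sigma}-1),\qquad
\Sigma=\sum_{n=1}^m\|V_n-U\| .
\]
\end{lemma}

\begin{proof}
Write $\tr U=2\cos\theta$, so that $|\sin\theta|>1/3$. The first claim follows
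from $U^m\sin\theta=U\sin m\theta-I\sin(m-1)\theta$. The matrix $U$ is an
isometry for the norm $|\xi|_U=\sup_{m\in\mathbb Z}|U^m\xi|$, and
$|\xi|\le|\xi|_U\le A|\xi|$. In the associated operator norm, the difference to
be estimated is at most $\prod_n(1+A\|V_n-U\|)-1$. Returning to the Euclidean
norm costs a factor $A$.
\end{proof}

\section{Finite temperature dc conductance}

\subsection{Motivation and results}

A periodic lattice conducts at every length, so our question is meaningful only
if some amount of disorder is required. We require positive entropy and allow
any correlations. The answer is a convergence test.

\begin{theorem}\label{main}
(a) In every random superlattice of positive entropy, almost surely
\begin{equation}\label{test}
\sum_{N\ge1}\frac1N\,\sup_{N'\ge N}\kappa_{N'}<\infty .
\end{equation}
In particular, $\kappa_N\log N\to0$.

(b) Let $a_N>0$ be nonincreasing with $\sum_Na_N/N<\infty$. Let $0<c<1$ and
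$0<\eta<h_c$. There is a random superlattice made of monomers and dimers, with
concentration within $\eta$ of $c$ and entropy at least $h_c-\eta$, such that
\[
\kappa_N/a_N\to\infty
\]
uniformly over its realizations, for every $T>0$ and every $\mu$.
\end{theorem}

For example, the decay $(\log N)^{-1}(\log\log N)^{-2}$ can be beaten, while
$(\log N)^{-1}(\log\log N)^{-1}$ cannot be reached.

Our second theorem concerns samples of a given length and involves no
probability. Let $\cN(N,\sigma)$ be the number of words of length $N$, out of
all $2^N$, for which $\kappa_N\ge\sigma$.

\begin{theorem}\label{count}
There are positive constants $C_1,C_2,C_3,\sigma_0$ such that the following
statements hold.

(a) For $N\ge2$ and $0<\sigma\le1$, we have
$\cN(N,\sigma)\le N^{\exp(C_1/\sigma)}$.

(b) For $0<\sigma\le\sigma_0$ and $N\ge\exp(C_3/\sigma)$, we have
$\cN(N,\sigma)\ge N^{\exp(C_2/\sigma)}$.

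(c) Given $c$ and $\eta$ as above, there is a constant $C'$ with this property.
For every large $N$ there are at least $e^{(h_c-\eta)\ell}$ dimer words of a
common length $\ell\le C'(\log N)^2$, with concentration within $\eta$ of $c$,
such that any $N$ consecutive barriers of any concatenation of them have
$\kappa_N\ge1/(C'\log N)$.
\end{theorem}

Suppose that a sample is drawn from an ensemble in which no word has
probability above $\exp(-N^\gamma)$, where $0<\gamma<1$. By (a),
\[
\Pr\Big(\kappa_N\ge\frac{2C_1}{\gamma\log N}\Big)\le
\exp\big(N^{\gamma/2}\log N-N^\gamma\big)
\]
for large $N$. Independent blocks chosen uniformly from the family in (c) form
such an ensemble. Hence the best conductance of a disordered sample of
prescribed length is exactly of order $1/\log N$, and correlations of range
$O((\log N)^2)$ suffice to obtain it.

\subsection{Zero temperature: information carried by one energy}

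In this subsection and the next, $(\lambda_n)_{n\in\mathbb Z}$ has an arbitrary
law, which need not be stationary, and $v_n$ is defined by Eq.~(\ref{pv}). When
$v_n>0$, put
\begin{equation}\label{D}
D_n(q)=\Ex\big[r_n(q)\mid\cF_{n-1},\lambda_n=\lambda'\big]
-\Ex\big[r_n(q)\mid\cF_{n-1},\lambda_n=\lambda\big],
\end{equation}
using regular conditional distributions. When $v_n=0$, put $D_n\equiv1$. For
each past, $D_n$ is analytic in the upper half plane and $|D_n|\le2$. By
Fubini's theorem and dominated convergence, its boundary values are given by
Eq.~(\ref{D}) almost everywhere.

The idea is the following. Measured with finite precision, $r_1(q)$ carries a
bounded amount of information. As long as the barriers already known are
transparent at $q$, the measurement also gives $r_n(q)$, which tells us
something about $\lambda_n$. This can happen for only a bounded number of
unpredictable barriers. The use of entropy to control products of matrices goes
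back to Furstenberg and, for stationary sequences, to
Ledrappier~\cite{Ledrappier}.

\begin{lemma}\label{info}
For $0<\epsilon<1$ and almost every real $q$,
\[
\sum_{n\ge1}\Ex\Big[v_n\,
\mathbf 1\{\tau_{n-1}(q)\ge\epsilon,\ |D_n(q)|\ge\epsilon\}\Big]
\le256\,\epsilon^{-3}.
\]
\end{lemma}

\begin{proof}
Fix $q$ such that Eqs.~(\ref{strip}) and (\ref{D}) hold almost surely for all
$n$. Using a square grid, divide the closed unit disk into at most
$(8/\epsilon)^4$ cells of diameter at most $\epsilon^2/16$, and choose a point in
each cell. Let $X$ be the chosen point of the cell that contains $r_1(q)$. The
chain rule for mutual information~\cite{CT} gives
\begin{equation}\label{chain}
\sum_{n\ge1}I(X;\lambda_n\mid\cF_{n-1})\le4\log(8/\epsilon)\le32/\epsilon .
\end{equation}

Fix a past for which $v_n>0$, $\tau_{n-1}(q)\ge\epsilon$, and
$|D_n(q)|\ge\epsilon$. Let $Q$ and $Q'$ be the laws of $X$ given this past and
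given $\lambda_n=\lambda$ or $\lambda_n=\lambda'$, respectively. The past
determines $M_{n-1}$, so $M_{n-1}\cdot X$ is a function of $X$ bounded by one. By
Eqs.~(\ref{lip}) and (\ref{strip}), it differs from $r_n(q)$ by at most
$\epsilon/4$. Its means under $Q$ and $Q'$ therefore differ by at least
$\epsilon/2$, and so $\|Q-Q'\|_1\ge\epsilon/2$.

Put $\bar Q=p_nQ'+(1-p_n)Q$. Pinsker's inequality~\cite{CT},
$\mathrm{KL}(Q\|\bar Q)\ge\frac12\|Q-\bar Q\|_1^2$, shows that the mutual
information given this past is
\[
p_n\mathrm{KL}(Q'\|\bar Q)+(1-p_n)\mathrm{KL}(Q\|\bar Q)
\ge\tfrac12v_n\|Q-Q'\|_1^2\ge\tfrac18v_n\epsilon^2 .
\]
Average over the past and insert the result in Eq.~(\ref{chain}).
\end{proof}

\subsection{Finite temperature: upper bounds}

At a single energy $D_n$ may vanish, and this is what happens at a dimer
resonance. Analyticity prevents it from being very small at many energies, the
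same principle that underlies Kotani's theorem and the Szeg\H{o} condition of
prediction theory. By Eqs.~(\ref{first}) and (\ref{d}), we have
$|D_n(iy)|\ge d$ for every past. Jensen's inequality for bounded analytic
functions~\cite{Garnett}, $\log|D_n(iy)|\le\int\log|D_n|\,d\nu$, yields
\begin{equation}\label{jensen}
\int\log\frac2{|D_n|}\,d\nu\le\Lambda:=\log\frac2d .
\end{equation}
The integrand is nonnegative. Therefore
\begin{equation}\label{z}
z_n(\epsilon):=\nu\{q:|D_n(q)|<\epsilon\}\le\frac{\Lambda}{\log(1/\epsilon)} .
\end{equation}

Put $g_N^*=\sup_{N'\ge N}g_{N'}$. For $1\le n\le N$ and every realization,
Lemma~\ref{match} gives
\[
\nu\{\tau_{n-1}\ge\epsilon,\ |D_n|\ge\epsilon\}\ge
g_N^*-2\epsilon-z_n(\epsilon).
\]
Integrating Lemma~\ref{info} against $\nu$, we obtain the inequality from which
both upper bounds follow:
\begin{equation}\label{key}
\sum_{n=1}^N\Ex\Big[v_n\big(g_N^*-2\epsilon-z_n(\epsilon)\big)\Big]
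\le256\,\epsilon^{-3}.
\end{equation}

\subsubsection{Samples of given length: proof of Theorem \ref{count}(a)}

We may assume that $\cN=\cN(N,\sigma)\ge1$. Choose $\lambda_1\cdots\lambda_N$
uniformly among the words with $\kappa_N\ge\sigma$, and put $\lambda_n=\lambda$
at all other sites. These words have $G_N\ge Z\sigma/2$. By Eq.~(\ref{Gg}) they
have $g_N^*\ge s$, where $s=b\sigma\le1$.

Take $\epsilon=e^{-4\Lambda/s}$. Since $\Lambda>\log4$, we have
$2\epsilon\le s/4$, and Eq.~(\ref{z}) gives $z_n(\epsilon)\le s/4$.
Equation~(\ref{key}) then yields
\[
V:=\sum_{n=1}^N\Ex v_n\le\frac{512}{s}\,e^{12\Lambda/s}.
\]
For $p\le1/2$ we have
$H(p)\le p\log(1/p)+p\le p(1+\log N)+1/N$, and also $p\le2p(1-p)$. By the
symmetry of $H$ and the chain rule for entropy,
\[
\log\cN=\sum_{n=1}^N\Ex H(p_n)\le2V(1+\log N)+1\le e^{C_1/\sigma}\log N .
\]
This proves Theorem~\ref{count}(a).

\subsubsection{Long samples: proof of Theorem \ref{main}(a)}

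Now let the sequence be stationary and ergodic, with $h>0$. The pairs
$(v_n,D_n)$ then form a stationary sequence. Put
\[
N_j=2^{2^j},\qquad \epsilon_j=N_j^{-1/6},\qquad
\bar v_j=\frac1{N_j}\sum_{n=1}^{N_j}v_n .
\]
Dividing Eq.~(\ref{key}) by $N_j$ and using $v_n\le1/4$, we get
\begin{equation}\label{scale}
\Ex\big[\bar v_j\,g^*_{N_j}\big]\le256N_j^{-1/2}+\epsilon_j+\Ex z_1(\epsilon_j).
\end{equation}
The condition $|D_1|<\epsilon_j$ means that $2^j<(6/\log2)\log(1/|D_1|)$.
Summing a geometric series and using Eq.~(\ref{jensen}),
\[
\sum_{j\ge0}2^jz_1(\epsilon_j)\le\frac{12}{\log2}\int\log\frac2{|D_1|}\,d\nu
\le18\Lambda .
\]
We multiply Eq.~(\ref{scale}) by $2^j$ and sum over $j$. The right side is
finite, so $\sum_j2^j\bar v_jg^*_{N_j}<\infty$ almost surely. By the ergodic
theorem, $\bar v_j\to\Ex v_1>0$. Hence $\sum_j2^jg^*_{N_j}<\infty$ almost surely.

The sequence $g_N^*$ is nonincreasing, and the sum of $1/N$ over
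$N_j\le N<N_{j+1}$ is at most $2^{j+1}$. Therefore $\sum_Ng_N^*/N<\infty$. In
particular $g^*_N\to0$, so Eqs.~(\ref{kappa}) and (\ref{Gg}) give
$\kappa_N\le Cg_N^*$ for large $N$. This proves Eq.~(\ref{test}). The part of the
series (\ref{test}) between $\sqrt N$ and $N$ is at least $b\,\kappa_N\log N$ and
tends to zero, which proves the last assertion.

\subsection{Finite temperature: superlattices that reach the bounds}

Near a resonance there are many more dimer words than distinguishable transfer
matrices. We keep a large family of words whose matrices nearly coincide, and
repeat the selection on narrower and narrower windows. Counting arguments of
this type are familiar for polynomials with restricted coefficients. Borwein and
Erd\'elyi~\cite{BE} showed that the smallest size of a nonzero polynomial with
coefficients $0,\pm1$ on an arc of length $\Delta$ is $\exp[-\Theta(1/\Delta)]$,
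which is the single scattering analog of the scale found here. Nested families
of blocks are a standard way of prescribing entropy~\cite{Grill}.

\subsubsection{Selection of the blocks}

\begin{lemma}\label{cover}
There is a constant $C_0$ with the following property. Let $L\ge1$,
$0<\Delta\le1/4$, and $\ell\le4L/\Delta$. The dimer words of length $\ell$ can be
divided into at most $e^{C_0L^2}$ classes, in such a way that any two words
$w,w'$ of one class satisfy
\[
\|\Phi_w(E)-\Phi_{w'}(E)\|\le e^{-L}\qquad\text{for real $E$ with }
|E-E_r|\le\Delta .
\]
\end{lemma}

\begin{proof}
Write $E=E_r+\Delta x$ and put $K'=4eK$. By Eq.~(\ref{growth}), each entry of
$\Phi_w$ is bounded by $e^{K'L}$ on the disk $|x|\le e$. Its Taylor coefficients
in $x$ are real, and the $m$th one is at most $e^{K'L-m}$ in modulus. Let
$n=\lceil(K'+1)L\rceil+4$. For $|x|\le1$, the terms with $m\ge n$ contribute at
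most $e^{-L}/32$.

Divide $[-e^{K'L},e^{K'L}]$ into intervals of length at most $e^{-L}/(4n)$.
Classify the words by the intervals that contain the first $n$ coefficients of
each of the four entries. The number of classes is at most
$(8ne^{(K'+1)L}+1)^{4n}\le e^{C_0L^2}$. Within a class, corresponding entries
differ by at most $e^{-L}(1/4+1/16)$, so the matrices differ by at most $e^{-L}$
in norm.
\end{proof}

We first choose a starting family. Since $\sin k\ne0$, there are arbitrarily
large integers $n_1$ with $|\sin n_1k|\ge1/2$. Put
$n_2=\lfloor cn_1/(2-2c)\rfloor$. Let $\cW_*$ consist of all arrangements of
$n_1$ monomers and $n_2$ dimers, which have length $\ell_*=n_1+2n_2$. By
Stirling's formula, we can fix $n_1$ so large that the concentration is within
$\eta$ of $c$ and
\begin{equation}\label{start}
\ell_*^{-1}\log|\cW_*|\ge h_c-\eta/2 .
\end{equation}

Put $\Delta_j=4^{-j}$ and $I_j=[E_r-\Delta_j,E_r+\Delta_j]$. Let $j_0\ge1$ be such
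that $\ell_*\le4\cdot8^{j_0}$, and let $(L_j)_{j\ge j_0}$ be a finite or infinite
nondecreasing sequence with
\begin{equation}\label{Lj}
2^j\le L_j\le4^j .
\end{equation}
Starting from $\cW_{j_0}=\cW_*$, we define families $\cW_j$ of dimer words. The
words of $\cW_j$ will have a common length $\ell_j\le4L_j/\Delta_j$ and a common
angle $\varphi_j$ at $E_r$, with $|\sin\varphi_j|\ge1/2$. These properties hold
for $j=j_0$.

Given $\cW_{j-1}$, let $m_j$ be the least integer such that
\[
m_j\ell_{j-1}\ge L_j/\Delta_j\qquad\text{and}\qquad
|\sin m_j\varphi_{j-1}|\ge1/2 .
\]
The second condition cannot fail for three consecutive integers. Otherwise the
three angles would be represented modulo $\pi$ by an arithmetic progression in
$(-\pi/6,\pi/6)$ with step at least $\pi/6$ in modulus, which is impossible.
Hence $\ell_j=m_j\ell_{j-1}$ satisfies
\begin{equation}\label{ell}
\frac{L_j}{\Delta_j}\le\ell_j\le\frac{L_j}{\Delta_j}+3\ell_{j-1}
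\le\frac{4L_j}{\Delta_j}\le4\cdot16^j .
\end{equation}
Apply Lemma~\ref{cover}, with $L=L_j$ and $\Delta=\Delta_j$, to all concatenations
of $m_j$ words of $\cW_{j-1}$, and let $\cW_j$ be a largest class. Then
$|\cW_j|\ge|\cW_{j-1}|^{m_j}e^{-C_0L_j^2}$. With Eqs.~(\ref{start}) and
(\ref{ell}), this gives
\begin{equation}\label{loss}
\frac{\log|\cW_j|}{\ell_j}\ge h_c-\frac\eta2-C_0\sum_{i=j_0+1}^j\Delta_iL_i .
\end{equation}
For $j>j_0$ we choose a reference word $w_j\in\cW_j$ and put $U_j=\Phi_{w_j}$. By
construction,
\begin{equation}\label{close}
\|\Phi_w(E)-U_j(E)\|\le e^{-L_j}\qquad(w\in\cW_j,\ E\in I_j).
\end{equation}

\subsubsection{Conductance of the selected blocks}

Closeness of the matrices is not enough. We must also show that the periodic
lattice built from $w_j$ conducts on a fixed fraction of $I_j$.

\begin{proposition}\label{cond}
There are constants $j_1$ and $b_0>0$, independent of the sequence $(L_j)$, such
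that the following holds for $j\ge j_1$. Take any segment of a concatenation of
words of $\cW_j$. If at most $e^{L_j}$ of the complete blocks in the segment
differ from $w_j$, then the conductance of the segment is at least
$b_0\Delta_j$. The constant $j_1$ does not depend on $T$ or $\mu$.
\end{proposition}

\begin{proof}
Let $i=\lfloor j/3\rfloor$ and $m=\ell_j/\ell_i$, and take $j$ so large that
$i>j_0$. By Eqs.~(\ref{Lj}) and (\ref{ell}),
\begin{equation}\label{small}
\ell_i\Delta_j\le4^{1-j/3}\to0,\qquad
m\,e^{-L_i}\le4\cdot16^je^{-2^i}\to0 .
\end{equation}
These bounds do not involve $(L_j)$, and they and Eq.~(\ref{Lj}) determine how
large $j$ must be in what follows.

By the first bound, Lemma~\ref{short} applies to $w_i$ on all of $I_j$. There
$\|U_i\|\le2$ and $\tr U_i=2\cos\theta(E)$, with $|\tr U_i|\le1.8$ and
$b\ell_i\le|\theta'|\le C\ell_i$. We now use the second bound,
Eq.~(\ref{close}) at level $i$, and Lemma~\ref{stable} with $A=9$. They show that
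on $I_j$ the matrix of any concatenation of at most $m$ words of $\cW_i$ is within
$0.1$ of the corresponding power of $U_i$. Its norm is therefore at most $10$. In
particular,
\[
\|U_j\|\le10,\qquad |\tr U_j-2\cos m\theta|\le0.2\qquad\text{on }I_j .
\]

Let $S_j=\{E\in I_j:|\cos m\theta(E)|\le1/2\}$. The phase $m\theta$ is monotone,
and its derivative lies between $b\ell_j$ and $C\ell_j$ in modulus. Its range
over $I_j$ has length at least $2b\ell_j\Delta_j\ge2b\,2^j$, which exceeds $4\pi$
for large $j$. The cosine has modulus at most $1/2$ on at least a quarter of such
a range. Hence
\[
|S_j|\ge\frac{2b\ell_j\Delta_j}{4C\ell_j}\ge b\Delta_j .
\]

Fix $E\in S_j$, so that $|\tr U_j|\le1.2$. Apply Lemma~\ref{stable} with $U=U_j$
and $A=33$ to the complete blocks of the segment. By Eq.~(\ref{close}) and the
hypothesis, $\Sigma\le1$. Their product is thus bounded by an absolute constant,
however many blocks there are.

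There remain at most two incomplete blocks. Each consists of at most $m$
complete words of $\cW_i$, whose product has norm at most $10$, and at most two
fragments of such words. A fragment is a dimer word of length at most $\ell_i$,
possibly with half a dimer at either end. Its matrix is bounded by
Eqs.~(\ref{growth}) and (\ref{small}).

The matrix of the whole segment therefore has norm at most $C$ on $S_j$, and
Eq.~(\ref{taunorm}) gives $\tau\ge b$ there. For large $j$ we have
$I_j\subset\cB$ by Eq.~(\ref{res}), and $-f'\ge b$ on $I_j$. Thus
$\kappa\ge G/Z\ge b_0\Delta_j$.
\end{proof}

\subsubsection{Long samples: proof of Theorem \ref{main}(b)}

It suffices to find a superlattice in which $\kappa_N\ge b_0\tilde a_N$ for large
$N$, where $\tilde a_N$ is nonincreasing, $\sum_N\tilde a_N/N<\infty$, and
$\tilde a_N/a_N\to\infty$. Such a sequence exists. Choose $t_n>0$ so small that
$\sum_N\min(a_N,t_n)/N\le2^{-n}$, and put
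$\tilde a_N=\sum_{n\ge1}\min(a_N,t_n)$. The ratio $\tilde a_N/a_N$ diverges because
$a_N\to0$.

Let $\hat N_j$ be the number of indices $N$ with $\tilde a_N>\Delta_{j+1}$, and put
\[
L_j=\max\Big(2^j,\ \sum_{N\le\hat N_j}\frac1N\Big).
\]
This sequence is nondecreasing and $\hat N_j\le e^{L_j}$. Exchanging the order of
summation,
\[
\sum_{j\ge1}\Delta_jL_j\le\sum_{j\ge1}2^{-j}+\sum_N\frac1N
\sum_{j:\ \Delta_j<4\tilde a_N}\Delta_j
\le1+\frac{16}3\sum_N\frac{\tilde a_N}N<\infty .
\]
We can therefore choose $j_0$ so large that $\ell_*\le4\cdot8^{j_0}$, that
Eq.~(\ref{Lj}) holds for $j\ge j_0$, and that
$C_0\sum_{j>j_0}\Delta_jL_j\le\eta/2$. By Eq.~(\ref{loss}),
$|\cW_j|\ge e^{(h_c-\eta)\ell_j}$ for every $j\ge j_0$.

Let $\Omega_j$ be the set of all translates of two-sided concatenations of words
of $\cW_j$. These sets are compact, translation invariant, and decreasing in $j$.
Each has topological entropy at least $h_c-\eta$. By subadditivity, at least
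$e^{(h_c-\eta)n}$ words of length $n$ occur in $\Omega_j$. By compactness, the
words of length $n$ that occur in $\Omega=\bigcap_j\Omega_j$ are those that occur
in $\Omega_j$ for large $j$. So $\Omega$ also has topological entropy at least
$h_c-\eta$. A nonempty compact invariant set of sequences over a finite alphabet
carries an ergodic measure whose entropy equals its topological
entropy~\cite{Walters}. This measure is our random superlattice. Every realization
is a concatenation of words of $\cW_*$, so it consists of monomers and dimers with
the required concentration.

Finally, for large $N$ choose $j$ with $\Delta_{j+1}<\tilde a_N\le\Delta_j$. Then
$j\ge j_1$ and $N\le\hat N_j\le e^{L_j}$. Every realization lies in $\Omega_j$, and
a sample of length $N$ has at most $e^{L_j}$ blocks. Proposition~\ref{cond} gives
$\kappa_N\ge b_0\Delta_j\ge b_0\tilde a_N$, which completes the proof.

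\subsubsection{Samples of given length: proof of Theorem \ref{count}(b) and (c)}

Put $\vartheta=\min\{1,\eta/(4C_0)\}$. Fix $j_0$ with $\ell_*\le4\cdot8^{j_0}$ and
$C_02^{-j_0}\le\eta/4$. For a large integer $j$, carry out the construction up to
level $j$ with
\[
L_i=2^i\quad(i<j),\qquad L_j=\vartheta\,4^j .
\]
Equation~(\ref{Lj}) holds, and Eq.~(\ref{loss}) gives
$|\cW_j|\ge e^{(h_c-\eta)\ell_j}>1$.

For part (c), take the least $j$ with $\vartheta4^j\ge\log N$. Then
\[
N\le e^{L_j},\qquad \Delta_j\ge\frac{\vartheta}{4\log N},\qquad
\ell_j\le\frac{64}{\vartheta}(\log N)^2 .
\]
By Proposition~\ref{cond}, the family $\cW_j$ has the required properties.

For part (b), fix $c=1/2$ and $\eta=h_c/2$, and take the largest $j$ with
$b_0\Delta_j\ge\sigma$. Then $b_0/(4\sigma)<4^j\le b_0/\sigma$, and $j$ is large if
$\sigma_0$ is small. Put $t=\lfloor e^{L_j}\rfloor$. If $C_3$ is large enough,
$N\ge e^{C_3/\sigma}$ implies $2t\ell_j\le\sqrt N$. Start from the first $N$
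barriers of the periodic word $w_jw_j\cdots$. Replace any $t$ of its complete
blocks by one fixed word of $\cW_j$ other than $w_j$. The resulting words are
distinct, and all have $\kappa_N\ge\sigma$ by Proposition~\ref{cond}. Hence
\[
\cN(N,\sigma)\ge\binom{\lfloor N/\ell_j\rfloor}{t}
\ge\Big(\frac N{2t\ell_j}\Big)^t\ge N^{t/2}.
\]
Since $t/2\ge\exp[\vartheta b_0/(8\sigma)]$ for small $\sigma$, part (b) follows.

\section{Discussion and conclusions}

We can now return to the proposal of Ref.~\onlinecite{DSD}. The idea that
structural correlations produce a large dc conductance holds in a much stronger
form than the CRDM suggests. With the same barriers, the same dimer rule, and an
arbitrarily small loss of entropy, the conductance can be made to decay more
slowly than every power of the length. This goes beyond the fixed order
cancellations of Refs.~\onlinecite{Giri,ZL} both in the rate and in the amount of
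disorder that is kept.

On the other hand, a band of fixed width cannot stay transparent as the sample
grows, either in the CRDM or in any other two-valued superlattice of positive
entropy. The conductance peak is a finite size effect, and Eq.~(\ref{test}) is the
exact limit on how slowly it can fade. The Fermi function entered the proofs only
through Eq.~(\ref{Gg}) and through its positivity near $E_r$. Both theorems
therefore also hold with a constant weight on finitely many bands that include
$E_r$, which is the high temperature expression of Ref.~\onlinecite{DSD}.

The two halves of the argument express the same balance. To make the words
indistinguishable to precision $e^{-L}$ on a window of width $\Delta$ costs an
entropy of order at most $\Delta L$ per barrier, and it gives a conductance of
order $\Delta$ up to the length $e^L$. A finite entropy can pay for this at all
scales when $\sum_j\Delta_jL_j$ converges. The logarithmic integral (\ref{jensen})
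shows that no other mechanism does better.

Some limitations should be stated. The blocks are found by counting, and we give
no efficient rule for listing them. The constants are far from optimal, so the
theorems do not predict the length at which the new superlattices overtake the
CRDM, and we have not determined the best values of $C_1$ and $C_2$. The
superlattice of Theorem~\ref{main}(b) is ergodic, but it has correlations at all
scales and we do not claim that it is mixing. Transport is assumed to be coherent
and the growth sequence exact. Rare ordering errors are known to spoil high order
cancellations in related chains~\cite{ZL}.

In conclusion, correlated disorder in a binary superlattice can sustain the
conductance $a_N$ precisely when $\sum_Na_N/N$ converges, and dimer superlattices
are enough to reach this limit.

\end{document}
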